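\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Irregular Positions of Matroid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positions $D_1\oplus D_2\subseteq\cb$ of index 4, with summands of index 2, are studied in matroid algebras and matroid C*-algebras with no assumption of regularity. Each position has a period, which is at most 2 in the regular case. In a matroid C*-algebra every position of infinite period is determined by the positions of its two summands, an integer $m\le\infty$ and an $m$th root of unity. This rigidity fails for every higher pair of indices. Unclosed positions of finite period, and more generally all unclosed limits of finite-dimensional positions, are classified by ordered $K_0$ invariants, and these invariants cannot in general be replaced by countable ones. The two classifications combine to determine all C*-algebra limits of finite-dimensional positions.
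\end{abstract}

\maketitle

\section{Introduction}

The matroid algebras are the involutive complex algebras which can be exhausted by an increasing sequence of full matrix algebras, and the matroid C*-algebras are their completions. By the work of Dixmier \cite{dix} and Elliott \cite{ell} both are determined by the scaled group $K_0$. Power \cite{pow} discovered that much more is needed to describe how a direct sum of two such algebras sits in a third. He considered inclusions
\[
D_1\oplus D_2\subseteq \cb
\]
of index 4, in which each of the inclusions
\[
D_1\subseteq p_1\cb p_1,\qquad D_2\subseteq p_2\cb p_2
\]
has index 2. Building on Donsig and Power \cite{don-pow}, he classified those which arise from generic systems of 4-cycle algebras, by means of $K_0$, a homology group $H_1$ and a joint scale. These positions are regular, in that the subalgebra contains a standard masa of $\cb$. For the norm closures his classification covers the odd systems.

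In this paper we remove the assumptions of regularity, genericity and parity, and we allow $D_i$ to be the fixed algebra of an arbitrary symmetry. The two summands give rise to two symmetries $\alpha,\beta$ of a single unital matroid algebra, and hence to an action of the infinite dihedral group. The invariants that we use are
\medskip

(a) the \emph{period} $n\le\infty$, which is the order of $\alpha\beta$ modulo inner automorphisms,
\medskip

(b) the \emph{tracial type} $(m,\omega)$, where $m\le\infty$ is the corresponding order in the hyperfinite $\mathrm{II}_1$ factor and $\omega$ is an $m$th root of unity,
\medskip

(c) a system $K(-)$ of ordered equivariant $K_0$ groups, with two scales $\Sigma_1(-)$, $\Sigma_2(-)$.
\medskip

Regular positions have period 1 or 2. In a matroid C*-algebra, by contrast, the typical relative position of two outer symmetries has infinite period. Our main result, Theorem \ref{main}, is that \emph{a closed position of infinite period is determined by the positions of its two summands and its tracial type}. No direct limit presentation is assumed, and the summands need not be AF. For standard summands every type occurs (Theorem \ref{range}). Thus there are uncountably many regular positions, by \cite{pow}, but only countably many closed positions of infinite period with given summand positions. Index 4 is the exact range of this rigidity (Proposition \ref{sharp}).

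Unclosed positions behave quite differently. The invariant (c) classifies all those which are limits of finite-dimensional positions, and every position of finite period is such a limit (Theorem \ref{unclosed}). For finite period the invariant reduces to finitely many countable groups, and it classifies the closures as well (Theorem \ref{periodic}). For infinite period no Borel assignment of countable invariants can be complete (Theorem \ref{wild}). Combining the closed and unclosed results we classify all C*-algebra limits of finite-dimensional positions (Theorem \ref{limits}). Two classes are not classified here: the closed positions of finite period which are not such limits, and the unclosed positions of infinite period which are not such limits.

The dihedral viewpoint and the invariant (b) are familiar from subfactors of index 4. See Popa \cite{pop}, Izumi and Kawahigashi \cite{izu-kaw} and Bisch and Haagerup \cite{bis-haa}. For C*-algebras the closest results to Theorem \ref{main} concern strongly outer actions. Kishimoto \cite{kis-2} proved uniqueness for such actions of $\IZ$ on UHF algebras, and Gardella \cite{gar} has recently classified them for amenable groups, and beyond, in terms of equivariant $KK$-theory and traces. For the infinite dihedral group strong outerness means that $m=\infty$, so these results do not reach the other types. Our proof treats all types together and uses neither $KK$-theory nor Rohlin towers. It follows the strategy of lifting from the tracial ultrapower due to Schafhauser \cite{sch}. It also borrows the small isometries and F\o lner averaging of Matui and Sato \cite{mat-sat} and Szab\'o \cite{sza}, and the absorption of cocycles by the regular representation, as in Gabe and Szab\'o \cite{gab-sza}.

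The invariant (c) is modelled on that of Chen, Hern\'andez Palomares and Jones \cite{chj}, who classified inductive limit actions of fusion categories, extending Handelman and Rossmann \cite{han-ros} and Elliott and Su \cite{ell-su}. It is also close in spirit to the dimension modules of Power \cite{pow-afa}. The intertwining argument of Section 5 is essentially the one used in these papers. What is added in the case of finite period is the reduction of an arbitrary position to an inductive limit action of a fixed finite group.

Section 2 introduces positions, their corners and the invariants (a) and (b). Section 3 contains the key lemma, which factorises a tracially trivial central unitary as a product of unitaries from the two summands. Closed positions of infinite period are classified in Section 4. Section 5 is algebraic and deals with unclosed positions, and in Section 6 we pass to their closures.

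\section{Index 4 Inclusions}

All homomorphisms preserve the involution, and matroid algebras are assumed to have no minimal projections. A \emph{symmetry} is an automorphism whose square is the identity.

\begin{defn}
Let $\cb$ be a matroid algebra or a matroid C*-algebra and let $p_1,p_2$ be nonzero multiplier projections with sum 1. Let $D_i$ be the fixed algebra of a nontrivial symmetry $\sigma_i$ of $p_i\cb p_i$. In the nonunital C*-algebra case assume that $D_i$ has an increasing approximate unit of projections. Then $\pi: D_1\oplus D_2\subseteq\cb$ is called a \emph{position}, \emph{unclosed} or \emph{closed} according to the nature of $\cb$. Positions $\pi,\pi'$ are \emph{conjugate} if some isomorphism $\cb\to\cb'$ maps $D_i$ onto $D_i'$ for $i=1,2$.
\end{defn}

Since $(\id+\sigma_i)/2$ is the trace preserving expectation onto $D_i$, a conjugacy intertwines the symmetries. Conjugacy is also the same as star extendible isomorphism of the non-self-adjoint algebras $D_1+p_1\cb p_2+D_2$.

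Since $K_0\cb$ is a subgroup of $\mathbb{Q}$ there are nonzero projections $e_i\in M_k(D_i)$, for some $k$, and an element $v\in M_k(\cb)$ with $vv^*=e_1$ and $v^*v=e_2$. Put
\[
B=e_1M_k(\cb)e_1,\qquad \alpha(x)=\sigma_1(x),\qquad \beta(x)=v\sigma_2(v^*xv)v^* .
\]
We call $(B,\alpha,\beta)$ a \emph{corner} of $\pi$. It carries an action $\rho$ of
\[
\Gamma=\langle a,b : a^2=b^2=1\rangle ,
\]
with $\rho_a=\alpha$ and $\rho_b=\beta$. Write $t=ab$ and $\gamma=\alpha\beta$. If $v$ is replaced by $cv$, with $c$ a unitary of $B$, then $\beta$ is replaced by $\Ad c\circ\beta\circ\Ad c^*$.

For a subgroup $H$ of $\Gamma$, an \emph{$H$-module} is a right Hilbert $B$-module with a linear action of $H$ such that $g(\xi x)=(g\xi)\rho_g(x)$ and $\langle g\xi,g\eta\rangle=\rho_g(\langle\xi,\eta\rangle)$. It is \emph{finite} if it is finitely generated and projective over $B$. In the unclosed case nothing is completed, and $\ck(-)$ denotes the finite rank operators. The spaces of rows
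\[
X_1=M_{1,k}(p_1\cb p_1)e_1,\qquad X_2=M_{1,k}(p_2\cb p_2)v^*
\]
are an $\langle a\rangle$-module and a $\langle b\rangle$-module, by means of $\sigma_1$ and $\sigma_2$. An approximate unit of projections in $D_i$ decomposes $X_i$ as a countable direct sum of finite ones. The position is recovered from these data, since $\cb=\ck(X_1\oplus X_2)$ and $D_i$ is the equivariant part of $\ck(X_i)$. The basic case is $X_1=X_2=B$, which gives the position $B^\alpha\oplus B^\beta\subseteq M_2(B)$.

\begin{lma}\label{morita}
Positions $\pi,\pi'$ with corners $B,B'$ are conjugate if and only if there is a $\Gamma$-equivariant $B$--$B'$ equivalence bimodule $Z$ such that $X_1\otimes_BZ\cong X_1'$ as $\langle a\rangle$-modules and $X_2\otimes_BZ\cong X_2'$ as $\langle b\rangle$-modules.
\end{lma}

\begin{proof}
Given $Z$, the map $x\mapsto x\otimes1$ is a conjugacy. For the converse we may suppose that $\pi=\pi'$. Take $Z=e_1M_{k,k'}(\cb)e_1'$, with $a\zeta=\sigma_1(\zeta)$ and $b\zeta=v\sigma_2(v^*\zeta v')v'^*$. Matrix multiplication gives the two isomorphisms.
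\end{proof}

Suppose that $\gamma^n=\Ad u$, where $u$ is a unitary in $B$ or in the hyperfinite $\mathrm{II}_1$ factor $R$ generated by $B$. (We use the same symbol for a trace preserving map and its extension to $R$.) Both $\alpha(u)$ and $\beta(u)$ implement $\gamma^{-n}$. Multiplying $u$ by a scalar we can therefore arrange that
\begin{equation}\label{norm}
\alpha(u)=u^*,\qquad \beta(u)=\omega u^*
\end{equation}
for some $\omega\in\IT$. Then $\gamma(u)=\omega u$, and so $\omega^n=1$.

\begin{defn}
The \emph{period} of $\pi$ is the least $n\ge1$ for which $\gamma^n$ is inner on $B$. If there is no such $n$ then the period is $\infty$ and $\pi$ is \emph{aperiodic}. The \emph{tracial type} of $\pi$ is the pair $(m,\omega)$, where $m$ is the least positive integer for which $\gamma^m$ is inner on $R$ and $\omega$ is given by \eqref{norm}. If there is no such $m$ then the type is $(\infty,1)$.
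\end{defn}

Thus the type consists of the outer invariants of Connes \cite{con-1} for $\gamma$. The period and the type are conjugacy invariants and do not depend on the corner. Indeed, let $Z$ be as in Lemma \ref{morita} and let $\gamma^n=\Ad u$. Then $\zeta\mapsto u^*(t^n\zeta)$ is a unitary automorphism of the left $B$-module $Z$, and so
\begin{equation}\label{transfer}
t^n\zeta=u\zeta \tilde u^*\qquad(\zeta\in Z)
\end{equation}
for some unitary $\tilde u\in B'$. It follows that $\gamma'^n=\Ad\tilde u$ and, on applying $t$, that $\gamma'(\tilde u)=\omega\tilde u$. The same argument applies to the weak closures.

If $\pi$ is aperiodic then $\rho_g$ is outer on $B$ for every $g\ne1$, because every nontrivial normal subgroup of $\Gamma$ contains a nontrivial power of $t$.

\begin{defn}
An unclosed position is \emph{locally finite} if $\cb$ is the union of a chain of finite-dimensional self-adjoint subalgebras $\cb_l$ such that $p_i\cb_l\subseteq\cb_l$ and $p_i\cb_lp_i$ is $\sigma_i$-invariant. A closed position is \emph{approximately finite} if it is the closure of a locally finite one.
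\end{defn}

These are the limits of finite-dimensional positions referred to in the introduction. A position is locally finite exactly when a corner $B$ is the union of a chain of unital $\Gamma$-invariant finite-dimensional self-adjoint subalgebras $B_l$. In one direction take $B_l=e_1M_k(\cb_l)e_1$ for large $l$. In the other, each finite summand of $X_i$ is obtained by extension of scalars from some $B_l$, and the resulting finite-dimensional endomorphism algebras exhaust $\cb$.

For explicit examples let $B$ be the algebraic tensor product of copies of $M_2$ and, for $x\in\IT^{\mathbb N}$, let
\begin{equation}\label{example}
\alpha=\bigotimes_{k}\Ad\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\beta_x=\bigotimes_{k}\Ad\begin{bmatrix}0&\bar x_k\\x_k&0\end{bmatrix}.
\end{equation}
Write $\pi_x$ for the position $B^\alpha\oplus B^{\beta_x}\subseteq M_2(B)$. Its summands are matroid algebras in the standard index 2 position of \cite{pow}, and it comes from a system of 4-cycle algebras with embeddings of multiplicity 2. Here $\gamma_x=\bigotimes_k\Ad\diag(x_k,\bar x_k)$. If every $x_k$ is the same primitive $2n$th root of unity then the period is $n$.

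\begin{prop}\label{locfin}
(i) An unclosed position of finite period is locally finite.

(ii) If $D_1\oplus D_2$ contains a standard regular masa of $\cb$ then the period is at most 2.
\end{prop}

\begin{proof}
(i) Let $\gamma^n=\Ad u$ and let $F\subseteq B$ be a finite set containing $u$. As $g$ runs over a transversal for $\langle t^n\rangle$ which contains 1, the sets $\rho_g(F)$ generate a finite-dimensional self-adjoint algebra. Since this algebra contains $u$ it contains the whole $\Gamma$-orbit of $F$, and so it is invariant.

(ii) Take $v$ to be a matrix unit. Then $\alpha$ and $\beta$ fix pointwise a regular masa $C$ of $B$. If $w$ is a partial isometry normalising $C$ then $\alpha(w)$ and $\beta(w)$ lie in $wC$, so that $\alpha\beta(w)=\beta\alpha(w)$. Hence $\gamma^2=\id$.
\end{proof}

The generic inclusions of \cite{pow}, with matroid or 2-symmetric summands, are positions of the kind in (ii). If $q_1,\dots,q_4$ are the block projections of a 4-cycle algebra then the symmetries are $\Ad(q_1-q_2)$ and $\Ad(q_3-q_4)$, and rigid embeddings intertwine them.

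\section{Factorisations of Central Unitaries}

In this section $B$ and $B'$ are UHF C*-algebras and $\rho$ is an action of $\Gamma$ on $B$ with $\rho_g$ outer for all $g\ne1$. Let $Q$ be the norm ultrapower of $B'$ along a free ultrafilter on $\mathbb N$, let $\tau$ be its limit trace, and let
\[
J=\{x\in Q:\|x\|_2=0\},\qquad\text{where } \|x\|_2=\tau(x^*x)^{1/2}.
\]
The quotient $Q/J$ is a von Neumann algebra, namely the tracial ultrapower of the weak closure of $B'$.

\begin{lma}[\bf Factorisation]\label{factor}
Suppose that $\Gamma$ acts on $Q$ by automorphisms, also denoted $\rho_g$, which are induced by sequences of automorphisms of $B'$. Let $\phi:B\to Q$ be a unital equivariant homomorphism and let $I=J\cap\phi(B)'$. Then every unitary $c\in1+I$ is a product $c=xy$ of unitaries in $1+I$ with $\rho_a(x)=x$ and $\rho_b(y)=y$.
\end{lma}

We first set out three tools for the proof.

The first is \emph{saturation}, that is, Kirchberg's $\epsilon$-test \cite[Lemma 3.1]{kir-ror}. Consider countably many conditions on finitely many bounded unknowns in $Q$. Each condition asks for the vanishing of the norm, or of the 2-norm, of an expression formed from the unknowns and from constants by algebraic operations, continuous functional calculus and automorphisms as in the lemma. If any finitely many of the conditions can be met to within any $\epsilon>0$, then all can be met exactly. Membership of $I$ is a countable set of such conditions.

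Secondly, let $M\subseteq B$ be a unital matrix subalgebra. Then $\phi|M$ lifts to a sequence of unital embeddings $\phi_n$, and $Q\cap\phi(M)'$ is the ultraproduct of the UHF algebras $B'\cap\phi_n(M)'$. So finitely many projections, unitaries or positive elements of $Q\cap\phi(M)'$ are represented by sequences of the same kind, whose $n$th terms lie in a common unital matrix subalgebra of $B'\cap\phi_n(M)'$. We refer to these as \emph{matrix representatives}.

The third is a standard consequence of a lemma of Kishimoto.

\begin{lma}\label{kish}
Let $\theta_1,\dots,\theta_k$ be outer automorphisms of $B$, let $M\subseteq B$ be a unital matrix subalgebra and let $\epsilon>0$. Then there is a nonzero projection $f\in B\cap M'$ with $\|f\theta_i(f)\|<\epsilon$ for all $i$.
\end{lma}

\begin{proof}
By \cite[Lemma 1.1]{kis-1}, if $\theta$ is outer, $y\in B$ and $p\neq0$ is a projection, then $\|xy\theta(x)\|$ can be made arbitrarily small with $x$ a positive element of $pBp$ of norm one. Approximating $x$ by an element with finite spectrum, we obtain a nonzero projection $p'\le p$ with $\|p'y\theta(p')\|$ small. This property passes to subprojections. Let $(e_{jl})$ be matrix units for $M$. By repetition there is a nonzero projection $p\le e_{11}$ for which all the elements $p\,e_{1j}\theta_i(e_{l1})\theta_i(p)$ are as small as we wish. Take $f=\sum_je_{j1}pe_{1j}$.
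\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
\emph{Step 1. A path of cocycles.} Given $M$, take matrix representatives $c_n$ of $c$ and write $c_n=\exp(ih_n)$ using the principal argument. Then $|h_n|\le2|c_n-1|$. By saturation $c=\exp(ih)$ for some self-adjoint $h\in I$. For $0\le\lambda\le1$ put
\[
w^\lambda_a=1,\qquad w^\lambda_b=\exp(i\lambda h)\rho_b(\exp(-i\lambda h)).
\]
Since $w^\lambda_b\rho_b(w^\lambda_b)=1$ and $\Gamma$ is a free product, this extends to a unitary cocycle, so that $w^\lambda_{gg'}=w^\lambda_g\rho_g(w^\lambda_{g'})$. It is enough to find a unitary $v\in1+I$ with
\begin{equation}\label{cobound}
v^*\rho_g(v)=w^1_g\qquad(g=a,b),
\end{equation}
for then we may take $x=v^*$ and $y=vc$.
\medskip

\emph{Step 2. An invariant local unit.} For every sequence $(y_k)$ in $I$ there is a projection $q\in I$ with $qy_k=y_kq=y_k$ for all $k$. To see this let $d\in I$ be a convergent sum of positive multiples of the elements $y_k^*y_k+y_ky_k^*$. Given $M$ and $\epsilon$, take the spectral projections for $(\epsilon,\infty)$ of matrix representatives of $d$. They define a projection $q\in J\cap\phi(M)'$ with $\|qd-d\|\le\epsilon$. Saturation gives a projection $q\in I$ with $qd=d$, which suffices.

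Apply this to the orbit of $h$. Every translate $\rho_g(q)$ acts as a unit on $h$. By averaging these translates over F\o lner sets, and saturating, we obtain a $\Gamma$-invariant positive contraction $e\in I$ with $eh=h$. Consequently
\begin{equation}\label{unit}
e(w^\lambda_g-1)=(w^\lambda_g-1)e=w^\lambda_g-1
\end{equation}
for all $g$ and $\lambda$. In particular $e$ commutes with $w^\lambda_g$.
\medskip

\emph{Step 3. A wandering copy of $e$.} We claim that there is $r\in I$ with
\[
r^*r=e,\qquad er=0,\qquad r^*\rho_g(r)=0\quad(g\ne1).
\]
Fix $M$, $\epsilon$ and a finite set $F\subseteq\Gamma\setminus\{1\}$. Lemma \ref{kish} gives a nonzero projection $f\in\phi(B\cap M')$ with $\|f\rho_g(f)\|<\epsilon$ for $g\in F$. As $\tau\circ\phi$ is the trace of $B$ we have $\tau(f)>0$. Choose a projection $q\in I$ with $qe=e$, and take matrix representatives $f_n,q_n$. For a set of $n$ in the ultrafilter,
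\[
\tau(f_n\wedge(1-q_n))\ge\tau(f_n)-\tau(q_n)\ge\tau(q_n).
\]
Hence there is $v_0\in Q\cap\phi(M)'$ with $v_0^*v_0=q$, $fv_0=v_0$ and $qv_0=0$. The element $r=v_0e^{1/2}$ lies in $J\cap\phi(M)'$, satisfies the first two equations, and has $\|r^*\rho_g(r)\|<\epsilon$ for $g\in F$. The claim follows by saturation. Writing $r_g=\rho_g(r)$, we have $r_g^*r_{g'}=\delta_{g,g'}e$ and $er_g=0$.
\medskip

\emph{Step 4. Twisted copies of $e$.} Fix $\epsilon>0$. Choose $N$ so that the cocycles $w^{(j)}=w^{j/N}$ satisfy $\|w_b^{(j)}-w_b^{(j-1)}\|<\epsilon$ for $1\le j\le N$. We claim that there are $s_0,\dots,s_N$ in $I$, with $s_0=e^{1/2}$, such that
\begin{equation}\label{twisted}
s_i^*s_j=\delta_{ij}e,\qquad \rho_g(s_j)=s_jw^{(j)}_g\quad(g\in\Gamma).
\end{equation}
Let $F_1,\dots,F_N$ be disjoint right translates of a finite set $F\subseteq\Gamma$ and put
\[
s_j=|F|^{-1/2}\sum_{k\in F_j}r_k\,(w^{(j)}_k)^*\qquad(1\le j\le N).
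\]
The first equations of \eqref{twisted} hold exactly. By the cocycle identity
\[
\rho_g(s_j)=|F|^{-1/2}\sum_{k\in gF_j}r_k\,(w^{(j)}_k)^*w^{(j)}_g ,
\]
and so $\|\rho_g(s_j)-s_jw^{(j)}_g\|^2\le|gF\triangle F|/|F|$. The claim follows from the amenability of $\Gamma$ and saturation.
\medskip

\emph{Step 5. A cyclic shift.} Let $S$ be the row $(s_0,\dots,s_N)$, so that $S^*S=1\otimes e$. Conjugation by the partial isometry in the polar decomposition of $S$ gives a homomorphism
\[
\Lambda:M_{N+1}(\overline{eIe})\to I,\qquad \Lambda(e^{1/2}Ye^{1/2})=SYS^*\quad(Y\in M_{N+1}(I)),
\]
which we extend to the unitisations. Put $W_g=\diag(w^{(0)}_g,\dots,w^{(N)}_g)$. By \eqref{twisted},
\[
\Lambda(y\oplus0\oplus\dots\oplus0)=y,\qquad \rho_g(\Lambda(Y))=\Lambda(W_g\rho_g(Y)W_g^*).
\]
Let $P$ be the scalar permutation matrix for which
\[
P^*\diag(d_0,\dots,d_N)P=\diag(d_N,d_0,\dots,d_{N-1}).
\]
Write $P=\exp(iH)$ with $H=H^*$, and let $V=\exp(iH\otimes e)$. Then $V$ is $\Gamma$-invariant. By \eqref{unit} it multiplies $W_g-1$ on either side just as $P$ does, so that $V^*W_gV=P^*W_gP$. The unitary $v=\Lambda(V)\in1+I$ therefore satisfies
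\begin{align*}
v^*\rho_g(v)&=\Lambda(V^*W_gVW_g^*)\\
&=\Lambda\big(\diag(w^{(N)}_g,\ w^{(0)}_gw^{(1)*}_g,\ \dots,\ w^{(N-1)}_gw^{(N)*}_g)\big).
\end{align*}
For $g=a,b$ this is within $\epsilon$ of $\Lambda(w^1_g\oplus1\oplus\dots\oplus1)=w^1_g$. A last appeal to saturation gives \eqref{cobound}.
\end{proof}

We also need the following simpler fact.

\begin{lma}\label{small}
Let $\sigma$ be a symmetry of $B'$, possibly trivial. Let $\phi,\psi:B\to Q$ be unital homomorphisms which agree modulo $J$, with $\sigma(\phi(B))=\phi(B)$. If $\psi=\Ad x\circ\phi$ for a $\sigma$-fixed unitary $x$, then such an $x$ can be found in $1+J$.
\end{lma}

\begin{proof}
The image $\dot x$ of $x$ in $Q/J$ commutes with the image of $\phi(B)$. Write $\dot x=\exp(i\dot h)$, with $\dot h$ a bounded real Borel function of $\dot x$, and lift $\dot h$ to a self-adjoint element $h$. Averaging $h$ over the unitary group of $\phi(M)$ gives another lift, so by saturation $h$ may be taken to commute with $\phi(B)$. Replacing $h$ by $(h+\sigma(h))/2$ we may also take it to be fixed. Now use $x\exp(-ih)$.
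\end{proof}

\section{Tracial classifications}

Closed positions $\pi,\pi'$ are said to have \emph{the same summand positions} if there are isomorphisms $\theta_i:p_i\cb p_i\to p_i'\cb'p_i'$, with $\theta_i(D_i)=D_i'$, which induce the same map $K_0\cb\to K_0\cb'$. In the unital case the last condition says only that $p_1$ and $p_1'$ have the same normalised trace.

\begin{thm}\label{main}
Two aperiodic closed positions are conjugate if and only if they have the same summand positions and the same tracial type.
\end{thm}

The conditions are plainly necessary. Assume that they hold, and choose corners with $e_i'=\theta_i(e_i)$. We obtain isomorphisms, still denoted
\[
\theta_1:(B,\alpha)\to(B',\alpha'),\qquad \theta_2:(B,\beta)\to(B',\beta'),
\]
such that $X_i\otimes_{\theta_i}B'\cong X_i'$. Let $\cg_1$ and $\cg_2$ be the unitary groups of the fixed algebras of $\alpha'$ and $\beta'$ in $B'$. Our aim is to adjust $\theta_1,\theta_2$ by means of these groups until they differ by an inner automorphism. We do this first in the weak closures.

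\begin{lma}\label{weak}
There are isomorphisms $\Theta_1,\Theta_2:R\to R'$ and a unitary $W\in R'$ such that $\Theta_1=\Ad W\circ\Theta_2$ and each $\Theta_i$ is a pointwise 2-norm limit of maps $\Ad x\circ\theta_i$ with $x\in\cg_i$.
\end{lma}

\begin{proof}
By the Kaplansky density theorem it is enough to find the unitaries $x$ in the fixed algebras of $R'$.

Suppose first that one of the symmetries, say $\alpha$, is implemented by a self-adjoint unitary $S\in R$. Then $S'=\theta_1(S)$ implements $\alpha'$ and has the same trace as $\theta_2(S)$. Choose $W$ with $W\theta_2(S)W^*=S'$, and put $\Theta_2=\theta_2$, $\Theta_1=\Ad W\circ\theta_2$. Like any automorphism of $R'$, the map $\Theta_1\theta_1^{-1}$ is a limit of inner automorphisms $\Ad x_n$. It fixes $S'$, so $\|x_nS'-S'x_n\|_2\to0$, and the $x_n$ can be replaced by unitaries which commute with $S'$.

Now suppose that $\alpha$ and $\beta$ are outer on $R$. Every element of $\Gamma\setminus\langle t\rangle$ is conjugate to $a$ or $b$. So for both actions the subgroup which acts innerly is $\langle t^m\rangle$, or is trivial if $m=\infty$. When $m<\infty$ we implement $t^{mk}$ by $u^k$, and then \eqref{norm} shows that the characteristic invariant depends only on $\omega$. Ocneanu's theorem \cite[Chapter 2]{ocn} states that two actions of a countable amenable group on the hyperfinite $\mathrm{II}_1$ factor are cocycle conjugate if they have the same inner subgroup and the same characteristic invariant. Let $\Theta:R\to R'$ be such a cocycle conjugacy.

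We use three facts about an outer symmetry of $R'$ \cite{con-2}, \cite{jon}: its fixed algebra is a factor, its unitary cocycles are coboundaries, and it is conjugate to $\bigotimes\Ad\diag(1,-1)$. By the second fact there are inner perturbations $\Theta_1,\Theta_2$ of $\Theta$ with $\Theta_1\alpha=\alpha'\Theta_1$ and $\Theta_2\beta=\beta'\Theta_2$. The automorphism $\kappa=\Theta_1\theta_1^{-1}$ commutes with $\alpha'$. Let $(e_{jl})$ be the matrix units of finitely many factors in the product model for $\alpha'$. Choose a fixed partial isometry $v$ from $e_{11}$ to $\kappa(e_{11})$. Then $x=\sum_j\kappa(e_{j1})ve_{1j}$ is a fixed unitary which implements $\kappa$ on these matrix units. This gives the approximation for $\Theta_1$, and the same argument applies to $\Theta_2$.
\end{proof}

Let $\co_i$ be the point-norm closure of $\{\Ad x\circ\theta_i:x\in\cg_i\}$ and let $T=\co_1\times\co_2\times U(B')$. The group $\cg=\cg_1\times\cg_2$ acts on $T$ by
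\[
(x,y)\cdot(\phi_1,\phi_2,z)=(\Ad x\circ\phi_1,\ \Ad y\circ\phi_2,\ xzy^*).
\]
Fix a dense sequence $(b_k)$ in the unit ball of $B$ and let
\[
d(\phi,\psi)=\sum_k2^{-k}\|\phi(b_k)-\psi(b_k)\|.
\]
Adding the distances in the three coordinates gives a complete $\cg$-invariant metric $d$ on $T$. Define $d_2$ in the same way from the 2-norm, allowing values in $R'$. With $\Xi=(\Theta_1,\Theta_2,W)$ as in Lemma \ref{weak}, and $\xi=(\phi_1,\phi_2,z)\in T$, put
\[
\Delta(\xi)=d(\phi_1,\Ad z\circ\phi_2)+d_2(\cg\xi,\Xi).
\]
This function is continuous and $\cg$-invariant.

\begin{lma}\label{lift}
(i) If $\Delta(\xi_n)\to0$ and $\Delta(\eta_n)\to0$ then $d(\cg\xi_n,\eta_n)\to0$.

(ii) There is a triple $\xi\in T$ with $\Delta(\xi)=0$.
\end{lma}

\begin{proof}
(i) If not, we may assume that $d(\cg\xi_n,\eta_n)\ge\epsilon>0$ for all $n$. Moving within orbits, we may also assume that both sequences converge to $\Xi$ for $d_2$. They define triples $(\phi_1,\phi_2,z)$ and $(\psi_1,\psi_2,z')$, with values in $Q$, which agree modulo $J$ and satisfy
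\[
\phi_1=\Ad z\circ\phi_2,\qquad\psi_1=\Ad z'\circ\psi_2 .
\]
By the definition of $\co_i$, the maps $\phi_i$ and $\psi_i$ are conjugate by a unitary of $Q$ which is fixed by the relevant symmetry. By Lemma \ref{small} these unitaries can be taken in $1+J$. After acting by them we have $\phi_i=\psi_i$, and still $z-z'\in J$. Thus $c=z'z^*$ lies in $1+J$ and commutes with $\phi_1(B)$.

Let $\Gamma$ act on $Q$ by $\rho_a=\alpha'$ and $\rho_b=\Ad z\circ\beta'\circ\Ad z^*$. Then $\phi_1$ is equivariant. Since $\pi$ is aperiodic, Lemma \ref{factor} gives a factorisation $c=xy$. The unitary $y_1=z^*y^*z$ is fixed by $\beta'$ and commutes with $\phi_2(B)$, and $xzy_1^*=z'$. So $(x,y_1)$ carries the first triple to the second. Fixed unitaries of $Q$ are represented by sequences of fixed unitaries of $B'$, and we have a contradiction.

(ii) By Lemma \ref{weak} there is a sequence in $T$ converging to $\Xi$ for $d_2$. Let $(\phi_1,\phi_2,z)$ be the triple that it defines in $Q$. The maps $\phi_1$ and $\Ad z\circ\phi_2$ agree modulo $J$. They are also unitarily equivalent, by saturation, because any two unital embeddings of a matrix algebra in $B'$ are unitarily equivalent. By Lemma \ref{small}, with $\sigma$ trivial, $\phi_1=\Ad(cz)\circ\phi_2$ for some unitary $c\in1+J$. Taking representatives of $c$ we see that $\inf\Delta=0$.

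Choose $\xi_n$ with $\Delta(\xi_n)\to0$. By (i) we can pass to a subsequence with $d(\cg\xi_{n+1},\xi_n)<2^{-n}$. Moving the terms successively within their orbits gives a Cauchy sequence, and $\Delta$ vanishes at its limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A triple with $\phi_1=\Ad z\circ\phi_2$ is the same thing as a unital homomorphism $M_2(B)\to M_2(B')$ which fixes the two diagonal matrix units, namely
\[
\begin{bmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{bmatrix}\mapsto
\begin{bmatrix}\phi_1(x_{11})&\phi_1(x_{12})z\\z^*\phi_1(x_{21})&\phi_2(x_{22})\end{bmatrix}.
\]
The group $\cg$ acts by conjugation by diagonal unitaries. In the same way $\Xi$ is an isomorphism $M_2(R)\to M_2(R')$. Its inverse has the properties of Lemma \ref{weak} relative to $\theta_1^{-1}$ and $\theta_2^{-1}$. Lemma \ref{lift}(ii), applied to $\Xi$ and to $\Xi^{-1}$, gives homomorphisms
\[
\Phi:M_2(B)\to M_2(B'),\qquad\Psi:M_2(B')\to M_2(B),
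\]
and diagonal unitaries $u_k,v_n$, with entries in the fixed algebras, such that $\Ad u_k\circ\Phi\to\Xi$ and $\Ad v_n\circ\Psi\to\Xi^{-1}$ pointwise in 2-norm. Hence
\[
\lim_k\lim_n\ \Ad(v_n\Psi(u_k))\circ\Psi\Phi=\id
\]
in the same sense.

Now apply Lemma \ref{lift}(i) with $B'=B$ and with $\theta_1,\theta_2,\Xi$ the identity maps. Both $\Psi\Phi$ and $\id$ lie in the corresponding space $T$, and $\Delta$ vanishes at both. So they are approximately unitarily equivalent in norm, by unitaries of $B^\alpha\oplus B^\beta$. The same holds for $\Phi\Psi$, since $\pi'$ is also aperiodic. The maps $\Phi,\Psi$ carry the two groups of diagonal fixed unitaries into each other. Thus Elliott's approximate intertwining \cite[Corollary 2.3.4]{ror} can be carried out within these groups, and it yields an isomorphism in the point-norm closure of $\cg\Phi$. That is, there are isomorphisms $\phi_i\in\co_i$ and a unitary $z\in B'$ with $\phi_1=\Ad z\circ\phi_2$.

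Let $Z=B'$, with $B$ acting on the left through $\phi_1$, and with $a\zeta=\alpha'(\zeta)$ and $b\zeta=z\beta'(z^*\zeta)$. This is a $\Gamma$-equivariant equivalence bimodule and $X_i\otimes_BZ\cong X_i\otimes_{\phi_i}B'$. A finite summand of $X_i$ is the range of an invariant projection in $\End(V)\otimes B$, for some finite-dimensional representation $V$ of $\IZ_2$. Since $\phi_i\in\co_i$, the images of this projection under $\phi_i$ and $\theta_i$ are equivalent in the fixed algebra. Taking direct sums,
\[
X_i\otimes_BZ\cong X_i\otimes_{\theta_i}B'\cong X_i',
\]
and Lemma \ref{morita} completes the proof.
\end{proof}

Next we determine the range of the invariant.

\begin{thm}\label{range}
Let $\alpha,\beta$ be outer symmetries of a UHF C*-algebra $B$. For $\theta\in\Aut B$ let $\pi_\theta$ be the position $B^\alpha\oplus\theta(B^\beta)\subseteq M_2(B)$.

(i) The position $\pi_\theta$ is aperiodic for a residual set of $\theta$.

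(ii) If $\alpha$ and $\beta$ are both outer on $R$, as is the case for standard summands, then the tracial type is a bijection from the conjugacy classes of the aperiodic positions $\pi_\theta$ onto
\[
\{(m,\omega):1\le m<\infty,\ \omega^m=1\}\cup\{(\infty,1)\}.
\]

(iii) Otherwise all the aperiodic positions $\pi_\theta$ are conjugate.
\end{thm}

\begin{proof}
(i) Write $\gamma_\theta=\alpha\theta\beta\theta^{-1}$. The automorphisms $\theta$ which give finite period are covered by countably many closed sets
\[
C_{k,u}=\{\theta:\|\gamma_\theta^k-\Ad u\|\le 1/2\},\qquad k\ge1,\ u\in U(B).
\]
Fix $\theta\in C_{k,u}$. We shall find a central sequence of unitaries $c_n$, with $\|c_n-1\|_2\to0$, such that $\Ad c_n\circ\theta\notin C_{k,u}$. This shows that $C_{k,u}$ is nowhere dense.

Let $\rho$ and $\gamma$ be associated with $\pi_\theta$. By Lemma \ref{kish} there is a central sequence of nonzero projections $f_n$ with $\|f_n\rho_g(f_n)\|\to0$ whenever $\rho_g$ is outer. Passing to subprojections we may assume that $\tau(f_n)\to0$. Let $f$ be the resulting projection in the ultrapower of $B$. Any two translates of $f$ are equal or orthogonal. Moreover $\gamma^j\alpha(f)$ is orthogonal to $\gamma^l(f)$ for all $j,l$, since $\alpha$ and $\beta$ are outer.

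Put $c_n=\exp(isf_n)$, with $s$ real. Replacing $\theta$ by $\Ad c_n\circ\theta$ replaces $\gamma^k$ by $\Ad w_n\circ\gamma^k$, where $(w_n)$ represents $\exp(ish)$ and
\[
h=\sum_{j=0}^{k-1}\big(\gamma^j\alpha(f)-\gamma^{j+1}(f)\big).
\]
The spectrum of $h$ contains a positive integer, and it contains 0 because $\tau(f)=0$. So for a suitable $s$ the spectrum of $\exp(ish)$ contains both $1$ and $-1$. Since $B$ is simple it follows that $\|\Ad w_n-\id\|\to2$ along a subsequence, as required.

(ii) Injectivity follows from Theorem \ref{main}. Every type is realised by a pair of outer symmetries of $R$. For $m=\infty$ take the Bernoulli shift of $\Gamma$. For finite $m$, the formulae \eqref{norm}, with $u^m=1$, define a characteristic invariant for the finite group $\Gamma/\langle t^{m^2}\rangle$ and its normal subgroup generated by $t^m$. Jones \cite{jon} has shown that every characteristic invariant of a finite group is realised by an action on $R$.

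By the uniqueness of outer symmetries we may take the pair to be $\alpha$, $\Theta\beta\Theta^{-1}$, with $\Theta\in\Aut R$. A theorem of Powers \cite[Section 3]{powers} states that two isomorphic weakly dense UHF subalgebras of $R$ are conjugate by a unitary of $R$. Applied to $B$ and $\Theta(B)$, it shows that $\Theta$ differs by an inner automorphism of $R$ from some $\theta_0\in\Aut B$.

The pairs $(W,\kappa)$ in $U(R)\times\Aut B$ with $\kappa=\Ad W|B$ form a closed subgroup, and hence a Polish group. For each such pair, $\pi_{\kappa\theta_0}$ has the prescribed type. The pairs $(c_n,\Ad c_n)$ of part (i) converge to the identity in this group. So the conditions $\kappa\theta_0\in C_{k,u}$ define closed nowhere dense sets, and by Baire's theorem some $\pi_{\kappa\theta_0}$ is aperiodic.

(iii) In this case $\gamma_\theta$ is outer conjugate on $R$ to one of the symmetries, so the type is independent of $\theta$ and Theorem \ref{main} applies.
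\end{proof}

By Theorem \ref{main}, an aperiodic position is determined by its summand positions and its weak closure. The same statement can be formulated for positions $B^\alpha\oplus B^\beta\subseteq M_2(B)$ in which $\alpha,\beta$ have orders $k,l\ge2$. Here aperiodicity means that $\IZ_k*\IZ_l$ acts outerly on $B$.

\begin{prop}\label{sharp}
If $(k,l)\ne(2,2)$ then there are two nonconjugate aperiodic positions in the universal UHF algebra, with summands of indices $k$ and $l$, which have the same summand positions and conjugate weak closures.
\end{prop}

\begin{proof}
Let $\Pi=\IZ_k*\IZ_l$. Its commutator subgroup $\Pi_0$ has finite index and is free of rank $(k-1)(l-1)\ge2$. Let $\mathcal{Q}$ be the universal UHF algebra. Let $\rho$ be the tensor product of the Bernoulli shift on $\mathcal{Q}^{\otimes\Pi}$, the trivial action on $\mathcal{Q}$, and the infinite tensor power of conjugation by the regular representation of $\Pi/\Pi_0$. Let $\lambda$ be the representation of $\Pi$ induced from a nontrivial character of $\Pi_0$, and put
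\[
\rho'=\rho\otimes\bigotimes_{j\ge1}\Ad(1_{2^j}\oplus\lambda).
\]
Both actions are outer. Their restrictions to $\IZ_k$ have the Rohlin property, and Rohlin actions of a finite group on a given UHF algebra are conjugate \cite[Theorem 3.5]{izu}. The same applies to $\IZ_l$, and so the summand positions agree. The products $\bigotimes_j(1_{2^j}\oplus\lambda(g))$ converge in 2-norm. Hence, on the weak closures, $\rho'$ is cocycle conjugate to $\rho\otimes\id\cong\rho$. The cocycle is a coboundary on each of the two finite groups \cite{jon}, and so the weakly closed positions are conjugate.

For $\rho'$ there is a nontrivial character $\chi$ of $\Pi_0$ and a central sequence of nonzero partial isometries $s_j$ with $\|\rho'_g(s_j)-\chi(g)s_j\|\to0$ for $g\in\Pi_0$. Indeed, take a suitable matrix unit in the $j$th additional factor. A finite group acting outerly on $R$ is determined by its fixed algebra. So a conjugacy of the positions would identify $\rho$ and $\rho'$, up to inner automorphisms and an automorphism of $\Pi$, and $\rho$ would also have such a character and such a sequence. The support of $\rho_g(s_j)-\chi(g)s_j$ has trace at most $2\|s_j\|_2^2$, and so the unit vectors $s_j/\|s_j\|_2$ would be approximate $\chi$-eigenvectors in $L^2(R)$. However, under $\rho$ this space is a direct sum of trivial and regular representations of $\Pi_0$. As $\chi\ne1$ and $\Pi_0$ is not amenable, this is impossible.
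\end{proof}

\section{$K_0$ classifications}

Let $(B,\alpha,\beta)$ be a corner of a locally finite position, with invariant finite-dimensional subalgebras $B_l$. Let $G$ be either $\Gamma$ or a finite quotient $\Gamma/\langle t^N\rangle$ through which $\rho$ factors.

Let $Y$ be a finite $G$-set, or one of the sets $G/\langle a\rangle$, $G/\langle b\rangle$. Consider the families $E=(E_y)_{y\in Y}$ of finite Hilbert $B$-modules with a compatible action of $G$, in which $g$ maps $E_y$ to $E_{gy}$. For $Y=G/H$ these are just the finite $H$-modules. Their unitary equivalence classes form a semigroup under direct sum. Since the stabilisers are finitely generated, this semigroup is the direct limit of the corresponding semigroups for the algebras $B_l$. The latter are free, by complete reducibility. So the semigroup has cancellation, and it is the positive cone of an ordered group $K_Y(B)$. If $H$ is finite then $K_{G/H}(B)=K_0(B\rtimes H)$.

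Suppose that $Y$ is finite and that $L=(L_{y',y})$ is a $G$-equivariant family of finite-dimensional Hilbert spaces indexed by $Y'\times Y$. The formula
\[
(L*E)_{y'}=\bigoplus_{y\in Y}L_{y',y}\otimes E_y
\]
defines a positive map $K_Y(B)\to K_{Y'}(B)$.

\begin{defn}
The system $K(B)$ consists of the ordered groups $K_Y(B)$ and the maps $L*-$. A morphism of such systems is a family of positive homomorphisms which commute with these maps. The scales $\Sigma_1\subseteq K_{G/\langle a\rangle}(B)$ and $\Sigma_2\subseteq K_{G/\langle b\rangle}(B)$ consist of the classes of the modules $qX_i$, for projections $q\in D_i$. The triple $(K(B),\Sigma_1,\Sigma_2)$ is the \emph{$G$-invariant} of the position.
\end{defn}

Call a finite-dimensional $G$-algebra \emph{split} if it has the form $\bigoplus_{y\in Y}\End(V_y)$, where $V$ is a $G$-equivariant family of nonzero Hilbert spaces. This means that the projective representation of the stabiliser of each matrix summand lifts to a unitary representation.

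\begin{lma}\label{yoneda}
Let $A$ be split. Every morphism $\kappa:K(A)\to K(B)$ with $\kappa[A]=[B]$ is induced by a unital equivariant homomorphism $A\to B$. This homomorphism is unique up to conjugation by an invariant unitary.
\end{lma}

\begin{proof}
The dual spaces $P_y=V_y^*$ form an equivariant family $P$ of right $A$-modules. Every family $F$ of finite $A$-modules has the form $L*P$, with $L_{y',y}=\operatorname{Hom}_A(P_y,F_{y'})$. So a morphism is determined by its value at $[P]$. In particular $A=V*P$.

Let $\kappa[P]=[E]$. Then $V*E\cong B$ as $G$-modules. The left action of $A$ on $V*E=\bigoplus_yV_y\otimes E_y$ gives a unital equivariant homomorphism $\phi:A\to\End_B(B)=B$. Since $P\otimes_\phi B\cong E$, it induces $\kappa$.

For any unital equivariant homomorphism $\phi$, the equivariant $A$--$B$ bimodule $A\otimes_\phi B$ is $V*(P\otimes_\phi B)$. So two homomorphisms which induce $\kappa$ give isomorphic bimodule structures on $B$. The isomorphism is left multiplication by an invariant unitary, which intertwines them.
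\end{proof}

\begin{lma}\label{intertwine}
Suppose that the corners $B,B'$ of $\pi,\pi'$ are unions of chains of unital split $G$-subalgebras. If the $G$-invariants are isomorphic then $\pi$ and $\pi'$ are conjugate.
\end{lma}

\begin{proof}
Let $\kappa$ be the isomorphism, and write $\kappa[B]=[Z]$ with $Z$ a finite $G$-module over $B'$. Since $Z\ne0$ and $B'$ is simple, $Z$ is an equivariant equivalence bimodule between $B''=\End_{B'}(Z)$ and $B'$. For large $l$ it is obtained by extension of scalars from a module $L*P$ over $B_l'$, whose endomorphism algebra $\bigoplus_y\End(L_y)$ is split. So $B''$ is also the union of a chain of split subalgebras. Composing $\kappa$ with the inverse of $-\otimes_{B''}Z$ gives an isomorphism $\kappa'':K(B)\to K(B'')$ with $\kappa''[B]=[B'']$.

By Lemma \ref{yoneda}, lift the morphism $K(B_1)\to K(B'')$ given by $\kappa''$ to a homomorphism $\phi_1$. Its range lies in some $B''_l$. Lift the morphism $K(B''_l)\to K(B)$ given by the inverse of $\kappa''$ to a homomorphism $\psi_1$. By the uniqueness assertion we can adjust $\psi_1$ so that $\psi_1\phi_1$ is the inclusion of $B_1$ in $B$. Repeating this, with increasing indices, gives an equivariant isomorphism $B\to B''$ which induces $\kappa''$. Thus $Z$ becomes an equivariant $B$--$B'$ equivalence bimodule which induces $\kappa$.

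The modules $X_i\otimes_BZ$ and $X_i'$ are unions of chains of finite summands. Since $\kappa$ preserves the scales, the same classes occur as finite summands of each. By cancellation, an isomorphism between finite summands of the two modules extends to any larger finite summand on either side. So the modules are isomorphic, and Lemma \ref{morita} applies.
\end{proof}

\begin{thm}\label{unclosed}
Two locally finite positions are conjugate if and only if their $\Gamma$-invariants are isomorphic. In particular this holds for all unclosed positions of finite period.
\end{thm}

\begin{proof}
A bimodule as in Lemma \ref{morita} induces an isomorphism of the invariants. Conversely, a subgroup of finite index in $\Gamma$ is isomorphic to $\IZ$ or to $\IZ_2*\IZ_2$, and the projective representations of these groups lift. So every finite-dimensional $\Gamma$-algebra is split, and Lemma \ref{intertwine} applies. The last assertion follows from Proposition \ref{locfin}.
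\end{proof}

\begin{remark}
For a rigid embedding of 4-cycle algebras with multiplicity signature $\{r_1,r_2,r_3,r_4\}$, the connecting map of the invariant is tensoring with a sum of the four characters of $\Gamma$, with these multiplicities. The trace of $t$ in this representation is, up to sign, the integer $r_1-r_2+r_3-r_4$ which defines the map on $H_1$ in \cite{pow}. Irregular embeddings such as those of \eqref{example} bring in the continuum of two-dimensional irreducible representations of $\Gamma$, and the groups $K_Y(B)$ are in general uncountable.
\end{remark}

The next theorem shows that this uncountability cannot be avoided.

\begin{thm}\label{wild}
There are Cantor sets $C_k\subseteq\IT$ such that, for $x,y\in\prod_kC_k$, the unclosed positions $\pi_x,\pi_y$ of \eqref{example} are conjugate if and only if $x_k=y_k$ for all large $k$. Consequently these positions have no complete invariant which is a Borel function of $x$ with values in a class of countable structures up to isomorphism, or in any Borel Polish group space up to orbit equivalence. On the other hand their closures are all conjugate.
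\end{thm}

\begin{proof}
Take a multiplicatively independent Cantor set in $\IT$, and disjoint Cantor subsets $C_k$ of it which converge to one of its points, $x_\infty$ say.

If $x$ and $y$ eventually agree then $\beta_x$ and $\beta_y$ are conjugate by an inner automorphism, and so the positions are conjugate. Conversely, if the positions are conjugate then $\gamma_y$ is conjugate to $\Ad u\circ\gamma_x$ for some unitary $u\in B$. This unitary involves only finitely many tensor factors. So, for large $k$, the matrix unit $e_{12}$ of the $k$th factor is an eigenvector of $\Ad u\circ\gamma_x$ with eigenvalue $x_k^2$. The eigenvalues of $\gamma_y$ are the finite products $\prod_jy_j^{2\epsilon_j}$ with $\epsilon_j\in\{0,\pm1\}$. By independence $x_k=y_k$.

Eventual agreement of sequences in Cantor sets is the relation known as $E_1$. Kechris and Louveau \cite{kec-lou} proved that it is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. This gives the second assertion.

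Finally, the same matrix units form a central sequence of eigenvectors for $\gamma_x^j$, of constant 2-norm. The eigenvalues tend to $x_\infty^{2j}$, which is not 1 if $j\neq0$. So every closure has type $(\infty,1)$, and Theorem \ref{main} applies.
\end{proof}

\section{Operator Algebra Limits}

We now reduce the invariant to a countable one when the period is finite, and show that it then classifies the closures too. Fix $n<\infty$. A corner is \emph{$n$-normalised} if $\gamma^n=\Ad u$ for a unitary $u\in B$ which satisfies \eqref{norm} and $u^{2n}=1$. In this case $\gamma^{2n^2}=\id$, and we regard $\rho$ as an action of the finite dihedral group
\[
G_n=\Gamma/\langle t^{4n^2}\rangle .
\]
The $G_n$-invariant amounts to the ordered groups $K_0(B\rtimes H)$, for subgroups $H$ of $G_n$, together with finitely many maps and the two scales. It is defined in the same way for closed positions, and it is unchanged on passing from an unclosed position to its closure.

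The period of a locally finite position can become finite on completion. The first part of the next lemma deals with this possibility.

\begin{lma}\label{normalise}
(i) An approximately finite position whose period divides $n$ is the closure of an unclosed position whose period divides $n$.

(ii) An unclosed position whose period divides $n$ has an $n$-normalised corner.
\end{lma}

\begin{proof}
Both parts rest on the following change of corner. Let $\gamma^n=\Ad u$, with $u$ as in \eqref{norm}, and let $h$ be self-adjoint with $\alpha(h)=\beta(h)=-h$. Then $h$ is fixed by $\gamma$ and so commutes with $u$. Put $c=\exp(ih/2n)$ and replace $v$ by $cv$. This replaces $\beta$ by $\Ad c^2\circ\beta$ and $\gamma$ by $\Ad c^{-2}\circ\gamma$. So $u$ is replaced by $\exp(-ih)u$, which again satisfies \eqref{norm}.

(i) Let $B=\bigcup_lB_l$ be a corner of a dense locally finite position, with modules $X_1,X_2$, so that $u$ lies in the closure of $B$. The trace preserving expectations $\mathbb E_l$ onto $B_l$ are equivariant and $\mathbb E_l(u)\to u$. Discarding some terms, we may assume that the unitary parts $u_l$ of the elements $\mathbb E_l(u)$ are all within $1/10$ of $u$. Since $\mathbb E_l(u)x=\gamma^n(x)\mathbb E_l(u)$ for $x\in B_l$, the unitary $u_l$ implements $\gamma^n$ on $B_l$. It also satisfies \eqref{norm}. Thus $u_l^*u$ commutes with $B_l$, and in particular $u$ commutes with $u_1$.

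Let $h=-i\log(u_1^*u)$. Then $\alpha(h)=\beta(h)=-h$, and the change of corner replaces $u$ by $u_1\in B_1$. The factorisation $u_1^*u=(u_1^*u_l)(u_l^*u)$ expresses $h$ as the sum of an element of $B_l$ and an element commuting with $B_l$. So $\Ad c$ leaves each $B_l$ invariant. It follows that $X_2c^*$ is a module over $B$, and that $\ck(X_1\oplus X_2c^*)$ gives a dense unclosed position whose period divides $n$.

(ii) Here $u^n$ has finite spectrum and $\alpha(u^n)=\beta(u^n)=u^{-n}$. Let $f$ be the principal argument on $\IT$, redefined to be 0 at $-1$, and take $h=f(u^n)/n$. Then $(\exp(-ih)u)^n$ has spectrum in $\{1,-1\}$.
\end{proof}

\begin{thm}\label{periodic}
Let $\pi,\pi'$ be unclosed positions whose periods divide $n$, and choose $n$-normalised corners. The following are equivalent.

(i) $\pi$ and $\pi'$ are conjugate.

(ii) The closures of $\pi$ and $\pi'$ are conjugate.

(iii) The $G_n$-invariants of $\pi$ and $\pi'$ are isomorphic.
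\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $Z$ be the bimodule of Lemma \ref{morita} for the closures. By \eqref{transfer} there is a scalar $\lambda\in\IT$ with $t^n\zeta=\lambda u\zeta u'^*$. Hence
\[
t^{-n}\zeta=\bar\lambda u^*\zeta u',\qquad at^na\zeta=\lambda u^*\zeta u'.
\]
Since $at^na=t^{-n}$ we have $\lambda=\pm1$, and so $t^{2n^2}$ acts trivially on $Z$. Thus $Z$ is $G_n$-equivariant, and it induces an isomorphism of the $G_n$-invariants.

Assume (iii). By Proposition \ref{locfin} and Lemma \ref{intertwine} it is enough to show that the invariant finite-dimensional subalgebras are split for $G_n$. Put $N=2n^2$ and let $H\subseteq\Gamma$ be the stabiliser of a matrix summand. Then $H\cap\langle t\rangle=\langle t^d\rangle$, where $d$ divides $N$. If $H=\langle t^d\rangle$, implement the generator by a unitary $U$, scaled so that $U^{N/d}=1$. Otherwise $H$ is the free product of two groups of order 2, whose generators have product $t^d$. Implement these by self-adjoint unitaries $S_1,S_2$. The scalar $(S_1S_2)^{N/d}$ is conjugate to its inverse and so equals $\pm1$. In either case we obtain a representation of $H$ in which $t^{2N}$ acts trivially, as required.
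\end{proof}

The proof that (ii) implies (iii) applies to any $n$-normalised corners of closed positions, and so the $G_n$-invariant does not depend on the choice of such a corner. Together with Lemma \ref{normalise} and Theorem \ref{main} this gives the following classification.

\begin{thm}\label{limits}
Two approximately finite positions are conjugate if and only if they have the same period $n$ and either

(i) $n<\infty$ and their $G_n$-invariants are isomorphic, or

(ii) $n=\infty$ and they have the same summand positions and the same tracial type.
\end{thm}

In case (ii) the summand positions are given by inductive limit actions of $\IZ_2$, for which there is the $K_0$ classification of Elliott and Su \cite{ell-su}. The theorem applies in particular to every operator algebra limit of 4-cycle algebras whose embeddings are star extendible and respect the two symmetries. The generic systems of \cite{pow}, whether odd or even, fall under case (i) with $n\le2$.

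There are closed positions of finite period which are not approximately finite. For example, take $\alpha=\beta$ to be Blackadar's symmetry of the CAR algebra \cite{bla}, whose fixed algebra is not AF. By Theorem \ref{range} finite period is exceptional, but our methods do not classify such positions. Those which come from strongly outer actions of finite dihedral groups can be approached through \cite{gar}, and we expect that equivariant $KK$-theory is needed in general.

\end{document}
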